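\documentclass[oneside,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\Bbar}{\overline{B}}
\newcommand{\xb}{\overline{x}}
\newcommand{\co}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}

\title{Galois groups and hidden slopes from ramification polygons}
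\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Galois group of an Eisenstein polynomial of degree $p^w$ permutes the roots by triangular polynomial maps, with weighted degrees bounded by the slopes of the ramification polygon, and that its ramification filtration lies inside the filtration by degree. For all but a proportion $O(1/p)$ of the polygons with $w$ segments and bounded slope ratio, the two filtrations agree for every field in the family. This gives the Galois group and all slopes of the splitting field in closed form.
\end{abstract}

\maketitle

\section{Introduction}

The splitting field of an Eisenstein polynomial $\varphi$ of degree $p^w$ over a $p$-adic field has up to $(p^w-1)/(p-1)$ wild upper ramification breaks, or \emph{slopes}. Exactly $w$ of them, the \emph{visible} ones, can be read from the ramification polygon of $\varphi$. One would like to predict the remaining \emph{hidden} slopes, and the Galois group $G$ itself, without constructing the splitting field. We show that the polygon gives an explicit upper bound for the filtered group $G$, and that in a large class of families the bound is attained.

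Let $r_1<\dots<r_s$ be the slopes of the polygon and $\Phi$ its Hasse--Herbrand function. We label the roots by $\F_p^w$, giving weight $r_j$ to the coordinates $y_j$ that belong to the $j$th segment. Let $J_d$ be the group of permutations of the form
\[
y_j\longmapsto y_j+(\text{a polynomial of weighted degree at most } r_j-d),\qquad 1\le j\le s.
\]
Our first main result, Theorem \ref{thm bound}, is that for a suitable labeling
\begin{equation}\label{eq main}
G\subseteq J_0\qquad\text{and}\qquad G^{\Phi(d)}\subseteq J_d\quad\text{for all } d>0.
\end{equation}
It holds for every $p$, every polygon and every base field. The second, Theorem \ref{thm leading}, computes the image of $G^{\Phi(d)}$ in the graded piece $J_d/J_{d+}$ from the residual polynomials, under two conditions on the polygon. For polygons with $w$ segments this gives an explicit necessary and sufficient criterion for $G^{\Phi(d)}=J_d$ to hold for all $d>0$ (Theorem \ref{thm exact}). When it holds we obtain $G$ as a permutation group, and the wild slopes of the splitting field are
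\begin{equation}\label{eq slopes}
\Phi(r_j-\alpha_1r_1-\dots-\alpha_{j-1}r_{j-1}),\qquad 1\le j\le w,\quad 0\le\alpha_i<p,
\end{equation}
taken over all choices that make the argument positive. Among the polygons with $w$ segments and $r_w\le Cr_1$, all but a proportion $O_{w,C}(1/p)$ satisfy the criterion whatever the residual polynomials are (Corollary \ref{cor density}). The criterion does not cover every family. In particular it never applies when $p=2$ and $w\ge2$, and where it fails we do not determine $G$.

The database of local fields begun by Jones and Roberts \cite{jr} has recently been reorganized by Gu\`ardia, Jones, Keating, Pauli, Roberts and Roe \cite{families,polred}. They group fields into \emph{families} by ramification polygon, and into \emph{subfamilies} using residual polynomials. Galois groups and hidden slopes are much harder to compute than these invariants, and have traditionally been found one field at a time. Corollary \ref{cor density} supplies the wild inertia group and all wild slopes for entire families at once.

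Greve and Pauli \cite{greve-pauli} determined $G$ when the polygon has one segment, in which case it is a group of affine maps. Our results extend this description to any number of segments. For two segments there is an algorithm of Greve \cite{greve}, and Monge \cite{monge-cyclic} treated degree $p^2$ over unramified base fields when $G$ is a $p$-group. Doris \cite{doris} gave a general algorithm based on resolvents. In characteristic $p$, breaks of nonabelian extensions given by Artin--Schreier equations have been computed by Abrashkin \cite{abrashkin}, Elder \cite{elder} and Imai \cite{imai}.

We borrow three ideas. Kaloujnine \cite{kaloujnine} described the Sylow $p$-subgroup of $S_{p^w}$ by triangular polynomial maps. Krasner and Monge controlled small changes of a root by additive polynomials \cite{monge-family,polred}, and we do this for all roots simultaneously. The technique of detecting upper ramification by moving a uniformizer in a disc goes back to Deligne, Fontaine, and Abbes--Saito \cite{deligne,fontaine,abbes-saito}.

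Section \ref{sec notation} fixes notation and Section \ref{sec groups} introduces the groups $J_d$. In Section \ref{sec coordinates} we construct the labeling of the roots, and in Section \ref{sec ramification} we prove \eqref{eq main}. Section \ref{sec leading} computes leading terms and decides when equality holds. Section \ref{sec examples} works out examples, including a polynomial of degree $125$ over $\Q_5$.

\section{Setup and notation}\label{sec notation}

Let $K$ be a nonarchimedean local field, of either characteristic, with residue characteristic $p$. Let $v$ be the valuation on an algebraic closure $\overline K$ with $v(K^\times)=\Z$. Denote its valuation ring by $\OO$, the maximal ideal by $\mm$ and the residue field by $k$. We write $a\sim b$ if $v(a-b)>v(a)$. The valuation of a polynomial is the least valuation of a coefficient. For $c$ in the residue field of $K$, let $[c]\in K$ be its Teichm\"uller lift.

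Throughout, $\varphi\in\OO_K[T]$ is a separable Eisenstein polynomial of degree $n=p^w$ with root $\pi$ and splitting field $N$. We put $L=K(\pi)$ and $G=\Gal(N/K)$. A number $u>0$ is a wild slope of multiplicity $m$ if $G^u/G^{u+}$ has order $p^m$.

\subsection*{Ramification polygons}
We recall some standard facts; see \cite{greve-pauli}, \cite[\S2]{families} and the appendix of \cite{deligne}. The slopes $0<r_1<\dots<r_s$ of the ramification polygon are the values of $nv(\pi'/\pi-1)$ for roots $\pi'\ne\pi$. As in \cite{families} we call them \emph{rams}. There is a tower
\[
K=L_0\subset L_1\subset\dots\subset L_s=L
\]
in which $L_j/L_{j-1}$ has degree $q_j=p^{\rho_j}$ and the single ram $r_j$. Two embeddings $\pi\mapsto\pi'$ and $\pi\mapsto\pi''$ agree on $L_j$ if and only if $nv(\pi''/\pi'-1)>r_j$. The rams of $L_j/K$ are $r_1,\dots,r_j$. Put $n_j=[L_j:K]=p^{w_j}$ and $v_j=n_jv$, and let $X_j$ be the set of $K$-embeddings $L_j\to\overline K$.

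The Hasse--Herbrand function of $L/K$ is
\begin{equation}\label{eq herbrand}
\Phi(d)=\frac1n\sum_{\varphi(\pi')=0}\min\{d,\,nv(\pi'/\pi-1)\}.
\end{equation}
The visible slopes are the $\Phi(r_j)$, with multiplicities $\rho_j$. Given $d>0$, define
\begin{equation}\label{eq dj}
d_0=\Phi(d),\qquad d_j=\max\{d_{j-1},\;q_jd_{j-1}-(q_j-1)r_j\}.
\end{equation}
Then $d_s=d$ by transitivity of Hasse--Herbrand functions. If $d\le r_j$ then $d_{j-1}=d_j=d$, and if $d>r_j$ then $d_j>r_j$. Also $d_j<n_jd_0$ for $j\ge1$.

Put $\pi_s=\pi$, and let $-\pi_{j-1}$ be the constant term of the minimal polynomial of $\pi_j$ over $L_{j-1}$. Fix compatible powers $\pi^z$ for $z\in\Q$ and put $\varpi_j^z=\pi^{zn/n_j}$. Every conjugate of $\pi_j$ is $\sim\varpi_j$. Hence every conjugate of an element $a\in L^\times$ is $\sim a$.

\subsection*{One segment}
When $j$ is fixed we write $q,\rho,r,\varpi$ for $q_j,\rho_j,r_j,\varpi_j$. Let $\sum_{i=1}^qa_iT^i-\pi_{j-1}$, with $a_q=1$, be the minimal polynomial of $\pi_j$ over $L_{j-1}$. Then $\pi_j/\varpi$ is a root of
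\[
R(T)=\sum_{i=1}^qb_iT^i-b_0,\qquad b_i=a_i\varpi^{i-q},\quad b_0=\pi_{j-1}\varpi^{-q}.
\]
For $0\le l\le\rho$, the coefficient of $T^{p^l}$ in the ramification polynomial of $L_j/L_{j-1}$ is $\sum_i\binom{i}{p^l}a_i\pi_j^{i-q}$. Its valuation under $v_j$ is at least $(q-p^l)r$, with equality for $l=0$. In particular $(q-1)r\in\Z$. The nonzero summands have distinct valuations, because $v_j(b_i)\equiv i\pmod q$, so each of them obeys the same bound. As $\ord_p\binom{i}{p^l}=\ord_pi-l$ when $p^l\mid i$, we get
\begin{equation}\label{eq b}
v_j\bigl(p^{\ord_pi-l}\,b_i\bigr)\ge(q-p^l)r\qquad(1\le i\le q,\ 0\le l\le\ord_pi).
\end{equation}
Taking $i=q$ and $l=\rho-1$ gives
\begin{equation}\label{eq p}
v_j(p)\ge(q-q/p)r\ge r.
\end{equation}

Let $\overline a_l\in k$ be the residue of $\varpi^{-(q-p^l)r}\sum_{p^l\mid i}\binom{i}{p^l}b_i$. By \eqref{eq b}, the indices with $p^l\nmid i$ would not contribute to this residue. So $\Abar_j(T)=\sum_l\overline a_lT^{p^l}$ is the additive residual polynomial of $L_j/L_{j-1}$. It is monic and separable, and we let $V_j\subset k$ be its space of roots. For $z\ge0$ put
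\[
\theta(z)=\min_{0\le l\le\rho}\bigl((q-p^l)r+p^lz\bigr)=\min\{qz,\ (q-1)r+z\}.
\]
This function is increasing and concave, with $\theta(0)=0$ and $\theta(d_j)=qd_{j-1}$. Let $\Abar_{j,z}(T)$ be the sum of the $\overline a_lT^{p^l}$ over those $l$ that attain the minimum. It equals $T^q$, $\Abar_j(T)$ or $\overline a_0T$ according as $z<r$, $z=r$ or $z>r$.

\section{Weighted triangular groups}\label{sec groups}

Write the coordinates on $\F_p^w$ as $y_{j,m}$ with $1\le j\le s$ and $1\le m\le\rho_j$, and give $y_{j,m}$ the weight $r_j$. Let $M_j$ be the set of exponent vectors $\alpha$, with entries in $\{0,\dots,p-1\}$, for the first $w_j$ coordinates. The monomials $y^\alpha$ with $\alpha\in M_s$ form a basis of the functions $\F_p^w\to\F_p$. Let $\wt\alpha$ be the weight of $y^\alpha$, and let $\FF_z$ be the span of the monomials of weight at most $z$. Since $y^p=y$, we have $\FF_z\FF_{z'}\subseteq\FF_{z+z'}$.

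\begin{definition}
For $d\ge0$, let $J_d$ be the set of permutations $g$ of $\F_p^w$ such that $y_{j,m}\circ g-y_{j,m}\in\FF_{r_j-d}$ for all $j,m$. Put $J_{d+}=\bigcup_{d'>d}J_{d'}$.
\end{definition}

By the product rule the condition is equivalent to
\begin{equation}\label{eq lower}
f\circ g-f\in\FF_{z-d}\qquad\text{for all $z$ and all } f\in\FF_z.
\end{equation}
So the $J_d$ are normal subgroups of the group $J_0$, and $[J_d,J_{d'}]\subseteq J_{d+d'}$.

A \emph{pair} will mean a pair $(j,\alpha)$ with $\alpha\in M_{j-1}$ and $\wt\alpha<r_j$. Its \emph{degree} is $r_j-\wt\alpha$. For $d>0$ the space $\FF_{r_j-d}$ involves only the first $w_{j-1}$ coordinates, so every choice of the differences $y_{j,m}\circ g-y_{j,m}$ defines a permutation. Reading off the coefficients of $y^\alpha$ in these differences gives an isomorphism
\begin{equation}\label{eq graded}
J_d/J_{d+}\cong\bigoplus_{(j,\alpha)\text{ of degree }d}\F_p^{\rho_j}\qquad(d>0).
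\end{equation}

\section{Coordinates on the roots}\label{sec coordinates}

The functions $[y]^\alpha$, $\alpha\in M_j$, form an $\OO$-basis of the functions $\F_p^{w_j}\to\OO$. At level $j$ we write
\[
Y_{i,m}=\varpi_j^{r_i}[y_{i,m}],\qquad Y^\alpha=\varpi_j^{\wt\alpha}[y]^\alpha,\qquad B_j=\bigoplus_{\alpha\in M_j}\OO\,Y^\alpha.
\]
Since $[y]^p=[y]$, the lattice $B_j$ is a ring, and
\[
\Bbar_j=B_j/\mm B_j=k[Y_{i,m}]/(Y_{i,m}^p).
\]
Inside $B_j$, the ring $B_{j-1}$ is the span of the powers $(Y^\beta)^{q_j}$, $\beta\in M_{j-1}$.

A \emph{coordinate system} is a sequence of bijections $X_j\to\F_p^{w_j}$ compatible with the projections. Through it, each $a\in L_j$ becomes the function on $\F_p^{w_j}$ that lists its conjugates. The powers $\varpi_j^z$ are always regarded as constants.

\begin{definition}
A coordinate system is \emph{adapted} if, for every $j$, the function $x_j=\pi_j/\varpi_j$ lies in $B_j$, and the residues $\gamma_{j,m}\in k$ of the coefficients of $Y_{j,m}$ in $x_j$ form an $\F_p$-basis of $V_j$.
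\end{definition}

Suppose that adapted coordinates have been chosen up to level $j-1$. Since $\OO_{L_{j-1}}=\OO_K[\pi_{j-1}]$, the coefficients of $R$ are then functions with $b_i\in\varpi^{v_j(b_i)}B_{j-1}$. The next lemma is used in every later computation. It allows an extra variable $h$, which is needed in Section \ref{sec ramification}.

\begin{lemma}\label{lem terms}
Let $x=\sum_\kappa z_\kappa$ be a finite sum, where $z_\kappa=c_\kappa Y^{\beta_\kappa}$ with $c_\kappa\in\OO[h]$ and $\beta_\kappa\in M_j$. Multiplying out, $R(x)+b_0$ is a sum of terms
\[
c\,(Y^\beta)^q\Bigl(\prod_\kappa z_\kappa^{e_\kappa}\Bigr)^{p^l}
\]
with $c\in\OO$, $\beta\in M_{j-1}$, $0\le l\le\rho$, and the $e_\kappa$ not all divisible by $p$. Call $l$ the \emph{height} of the term.
\begin{enumerate}
\item Each term is a multiple of a single $[y]^\alpha$. The valuation $v_j$ of the multiplier is at least
\begin{equation}\label{eq term}
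(q-p^l)r+p^l\Bigl(\wt\alpha+\sum_\kappa e_\kappa v_j(c_\kappa)\Bigr).
\end{equation}
Equality requires $\beta=0$ and $\wt\alpha=\sum e_\kappa\wt\beta_\kappa$.
\item Suppose $\beta_1=0$ and $c_1\equiv1\pmod\mm$, and let $\kappa\ne1$. The terms of height $l$ that have $\beta=0$ and $e_\kappa=1$, and involve only $z_1$ and $z_\kappa$, add up to $\varpi^{(q-p^l)r}z_\kappa^{p^l}$ times an element with residue $\overline a_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
A term of height $l$ comes from some $b_ix^i$ with $i=p^l\sum e_\kappa$. Choose $\kappa$ with $p\nmid e_\kappa$. The multinomial coefficient of the term is a multiple of $\binom{i}{p^le_\kappa}$, and hence of $p^{\ord_pi-l}$. So $v_j(c)\ge(q-p^l)r$ by \eqref{eq b}. Applying $[y]^p=[y]$ can only lower weights, so $\wt\alpha\le\wt\beta+\sum e_\kappa\wt\beta_\kappa$. The factor $(Y^\beta)^q$ contributes $q\wt\beta$ to the valuation. This exceeds $p^l\wt\beta$ unless $\beta=0$ or $l=\rho$, and $l=\rho$ forces $i=q$ and $\beta=0$. This proves (1). Statement (2) is the definition of $\overline a_l$.
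\end{proof}

\begin{proposition}\label{prop adapted}
Adapted coordinate systems exist.
\end{proposition}

\begin{proof}
Assume the coordinates are chosen up to level $j-1$. We look for a solution $x=\sum_{\alpha\in M_j}c_\alpha Y^\alpha\in B_j$ of $R(x)=0$. By Lemma \ref{lem terms}, the coefficient of $[y]^\alpha$ in $R(x)$ is $\varpi^{\theta(\wt\alpha)}F_\alpha$ for a polynomial $F_\alpha$ over $\OO$ in the unknowns $c_\beta$. Modulo $\mm$ we have $F_0\equiv c_0^q-1$. After setting $c_0=1$, the lemma gives for $\alpha\ne0$
\[
F_\alpha\equiv\Abar_{j,\wt\alpha}(c_\alpha)+(\text{a polynomial in the $c_\beta$ with }\wt\beta<\wt\alpha).
\]
When $Y^\alpha=Y_{j,m}$ the second summand vanishes, because the $b_i$ and the monomials of smaller weight do not involve $y_{j,m}$. So the reduced system has finitely many solutions, and it has one in which the coefficients of the $Y_{j,m}$ form a basis $(\gamma_{j,m})$ of $V_j$.

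This solution lifts to $\OO$. Indeed, work over the ring of integers $\OO'$ of a sufficiently large finite extension of $K$, and complete $\OO'[c_\alpha]/(F_\alpha)$ at the given point. There are as many equations as unknowns, so the completion has dimension at least $1$. Its special fiber is Artinian, so it is finite over $\OO'$. It therefore has an $\OO$-point.

Now fix a point of $X_{j-1}$ and let the last $\rho$ coordinates vary. The values of $\varpi x$ are roots of the corresponding conjugate of the minimal polynomial of $\pi_j$. They are distinct, since the $\gamma_{j,m}$ are independent over $\F_p$ and all other monomials involving these coordinates have weight greater than $r$. We thus obtain a bijection between $\F_p^{w_j}$ and $X_j$ under which $\pi_j=\varpi x$.
\end{proof}

We fix an adapted coordinate system for the rest of the paper. It makes $G$ a group of permutations of $\F_p^w$. An element $a\in\OO_L$ has an expansion $\sum c_\alpha[y]^\alpha$ with $c_\alpha\in\OO_N$. Since the functions $[y]^\alpha$ take values in $K$, we have
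\begin{equation}\label{eq action}
a\circ\sigma=\sum_\alpha\sigma(c_\alpha)[y]^\alpha\qquad(\sigma\in G).
\end{equation}

\section{Ramification groups}\label{sec ramification}

\subsection*{Moving the uniformizer}
Fix a rational number $d>0$. Put $u=\Phi(d)$ and define the $d_j$ by \eqref{eq dj}. Let $K'$ be the maximal unramified subextension of $N/K$. Let $\Pi$ be a uniformizer of $N$, and let $E$ be its minimal polynomial over $K'$, of degree $e$. Choose $\zeta\in\overline K$ with $v(\zeta)=\psi_{N/K}(u)/e$, where $\psi_{N/K}$ is the inverse Hasse--Herbrand function, and put
\[
\Pi^h=\Pi\cdot(1+\zeta h)\in\OO[h].
\]
For each $\sigma\in G^u$ there is $h_\sigma\in\OO$ at which $\Pi^h$ takes the value $\sigma\Pi$. Factoring $E$ and using \cite[IV, \S3, Lemma 3]{serre}, we see that $v(E(\Pi^h))=1+u$. Moreover, the reduction $\overline E\in k[h]$ of $\pi^{-n(1+u)}E(\Pi^h)$ has as its zeros exactly the residues $\overline h_\sigma$, $\sigma\in G^u$.

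For each nonzero $c\in\OO_N$ choose $f_c\in T^{ev(c)}\OO_{K'}[T]$ with $c=f_c(\Pi)$, and put $c^h=f_c(\Pi^h)$. Put $0^h=0$. The polynomial $c^h$ takes the value $c$ at $0$ and the value $\sigma c$ at $h_\sigma$. If $c\ne0$ then $v(c^h-c)>v(c)$.

\begin{lemma}\label{lem approx}
Let $F$ be a polynomial over $\OO_K$ that vanishes at a tuple $(c_i)$ of elements of $\OO_N$. If every monomial of $F$, evaluated at $(c_i)$ and taken with its coefficient, has valuation at least $z$, then $v\bigl(F((c_i^h))\bigr)\ge z+u$.
\end{lemma}

\begin{proof}
Give $K'[T]$ the Gauss valuation with $v(T)=1/e$. Then $F((f_{c_i}))$ has valuation at least $z$ and vanishes at $\Pi$. So it equals $E$ times a polynomial of valuation at least $z-1$. Now substitute $T=\Pi^h$.
\end{proof}

For $j\ge1$ write $\pi_j=\sum c_\alpha[y]^\alpha$, and define $\pi_j^h=\sum c_\alpha^h[y]^\alpha$ and $x_j^h=\pi_j^h/\varpi_j$. Put $\pi_0^h=\pi_0$ and $x_0^h=x_0=\pi_0/\varpi_0$. By \eqref{eq action}, the value of $x_j^h$ at $h_\sigma$ is $x_j\circ\sigma$.

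\begin{proposition}\label{prop variation}
For $1\le j\le s$ we have $x_j^h-x_j\in\varpi_j^{d_j}B_j[h]$.
\end{proposition}

\begin{proof}
We use induction on $j$. We first show that
\begin{equation}\label{eq defect}
R(x_j^h)=(x_{j-1}^h-x_{j-1})+\sum_\alpha\varepsilon_\alpha[y]^\alpha,\qquad v_j(\varepsilon_\alpha)\ge\theta(\wt\alpha)+qd_{j-1},
\end{equation}
where the inequality is strict if $j\ge2$ and $\wt\alpha<r$.

For $j\ge2$ write each nonzero $a_i$ as $f_i(\pi_{j-1})$ with $f_i\in T^{v_{j-1}(a_i)}\OO_K[T]$, taking $f_q=1$. For $j=1$ treat $f_i=a_i$ and $\pi_0$ as constants in $\OO_K$. Consider the identity $\sum f_i(\pi_{j-1})\pi_j^i-\pi_{j-1}=0$. Its $[y]^\alpha$-coefficient is a polynomial relation over $\OO_K$ among the coefficients of $\pi_{j-1}$ and $\pi_j$. By the estimate in the proof of Lemma \ref{lem terms}, each monomial of this relation has $v_j\ge q+\theta(\wt\alpha)$. So by Lemma \ref{lem approx} the $[y]^\alpha$-coefficient of
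\[
\varpi^{-q}\Bigl(\sum_if_i(\pi_{j-1}^h)(\pi_j^h)^i-\pi_{j-1}^h\Bigr)
\]
has $v_j\ge\theta(\wt\alpha)+n_ju$. Here $n_ju\ge qd_{j-1}$, strictly if $j\ge2$. By induction, replacing $f_i(\pi_{j-1}^h)$ with $f_i(\pi_{j-1})$ for $i<q$ changes the coefficient of $(x_j^h)^i$ by an element of $\varpi^{v_j(b_i)+qd_{j-1}}B_{j-1}[h]$. This produces terms of heights $l<\rho$, whose $[y]^\alpha$-coefficients have $v_j\ge(q-p^l)r+p^l\wt\alpha+qd_{j-1}$. This proves \eqref{eq defect}.

Write $x_j^h-x_j=\sum\delta_\beta Y^\beta$, which we may assume to be nonzero. Let $\mu=\min v_j(\delta_\beta)$, so that $\mu>0$. Among the indices attaining $\mu$, choose $\alpha$ of least weight. Apply Lemma \ref{lem terms} to the sum of the monomials of $x_j$ and the $\delta_\beta Y^\beta$. Since $R(x_j)=0$, only terms with a factor $\delta_\beta Y^\beta$ contribute to $R(x_j^h)$. Those that are multiples of $[y]^\alpha$ have $v_j\ge\theta(\wt\alpha+\mu)$. For equality there must be exactly one such factor, with $v_j(\delta_\beta)=\mu$ and $\wt\beta\le\wt\alpha$. By the choice of $\alpha$, all other factors then have weight $0$, and $\beta=\alpha$. By Lemma \ref{lem terms}(2), the $[y]^\alpha$-coefficient of $R(x_j^h)$, divided by $\varpi^{\theta(\wt\alpha+\mu)}$, therefore reduces to
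\[
\Abar_{j,\wt\alpha+\mu}\bigl(\overline{\delta_\alpha\varpi^{-\mu}}\bigr)\in k[h].
\]
The argument is a nonzero polynomial vanishing at $h=0$. It is thus nonconstant, and the reduction is nonzero.

On the other hand, the $[y]^\alpha$-coefficient of $x_{j-1}^h-x_{j-1}$ has $v_j\ge q\wt\alpha+qd_{j-1}$. So \eqref{eq defect} and the concavity of $\theta$ give
\[
\theta(\mu)\ge\theta(\wt\alpha+\mu)-\theta(\wt\alpha)\ge qd_{j-1}=\theta(d_j),
\]
and hence $\mu\ge d_j$.
\end{proof}

\subsection*{The upper bound}

\begin{theorem}\label{thm bound}
In any adapted coordinate system, $G\subseteq J_0$ and $G^{\Phi(d)}\subseteq J_d$ for all $d>0$.
\end{theorem}

\begin{proof}
Since the breaks of $G$ are rational, we may assume $d$ is rational. We treat the first inclusion as the case $d=0$, with all $d_j=0$. Let $\sigma$ lie in $G$ if $d=0$ and in $G^{\Phi(d)}$ otherwise. By \eqref{eq action} in the first case, and Proposition \ref{prop variation} in the second,
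\begin{equation}\label{eq move}
x_j\circ\sigma-x_j\in\varpi_j^{d_j}B_j.
\end{equation}
We prove that $y_{j,m}\circ\sigma-y_{j,m}\in\FF_{r_j-d}$ by induction on $j$.

If $d>r_j$, then $d_j$ exceeds every ram of $L_j/K$, and \eqref{eq move} shows that $\sigma$ acts trivially on $X_j$.

Suppose that $d\le r=r_j$, so that $d_j=d$. Let $\mathfrak a$ be the set of functions all of whose values, or equivalently all of whose coefficients in the basis $[y]^\beta$, have $v_j>r$. Let $\alpha\in M_{j-1}$. By induction and the product rule, $y^\alpha\circ\sigma-y^\alpha\in\FF_{\wt\alpha-d}$. So modulo $p$, the function $[y]^\alpha\circ\sigma-[y]^\alpha$ is an integral combination of the $[y]^\beta$ with $\wt\beta\le\wt\alpha-d$. If $\alpha\ne0$ then $p\varpi^{\wt\alpha}\in\mathfrak a$ by \eqref{eq p}. Hence
\begin{equation}\label{eq monomial}
Y^\alpha\circ\sigma-Y^\alpha\in\varpi^dB_j+\mathfrak a.
\end{equation}
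The remaining monomials of $B_j$, apart from the $Y_{j,m}$, lie in $\mathfrak a$. Let $c_m$ be the coefficient of $Y_{j,m}$ in $x_j$. Then \eqref{eq move} gives
\[
\varpi^r\sum_mc_m\bigl([y_{j,m}]\circ\sigma-[y_{j,m}]\bigr)\in\varpi^dB_j+\mathfrak a.
\]
In an element of the right side, the coefficient of $[y]^\beta$ has $v_j>r$ whenever $\wt\beta>r-d$. Dividing by $\varpi^r$ and reducing, we find
\[
\sum_m\gamma_{j,m}\,(y_{j,m}\circ\sigma-y_{j,m})\in k\otimes\FF_{r-d}.
\]
The $\gamma_{j,m}$ are independent over $\F_p$, so each difference lies in $\FF_{r-d}$.
\end{proof}

\begin{corollary}\label{cor bounds}
List the number $\Phi(r_j-\wt\alpha)$ with multiplicity $\rho_j$ for each pair $(j,\alpha)$ with $\alpha\ne0$.
\begin{enumerate}
\item There are at most as many hidden wild slopes as entries in this list, and the $i$th largest of them is at most the $i$th largest entry. In particular, none exceeds $\Phi(r_s-r_1)$.
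\item If $r_s\le Cr_1$ for an integer $C$, then $\log_p|G^{0+}|\le w\binom{w+C-1}{C-1}$.
\item If $r_s<2r_1$, then $G$ acts on the roots by affine maps of $\F_p^w$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), compare the orders of $G^{\Phi(d)}$ and $J_d$ using \eqref{eq graded}, and note that the pairs $(j,0)$ account for the visible slopes. In (2), a monomial of weight less than $r_s$ has total degree at most $C-1$. In (3), a monomial of weight at most $r_s$ has total degree at most $1$.
\end{proof}

\begin{remark}
Let $F/K$ be any finite separable extension, with maximal tame subextension $F_0$. The wild ramification subgroups of the absolute Galois groups of $K$ and $F_0$ agree up to rescaling the index. Applying Theorem \ref{thm bound} to each conjugate of $F/F_0$ therefore embeds the wild ramification groups of the Galois closure of $F/K$ in products of $[F_0:K]$ copies of the $J_d$.
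\end{remark}

\section{Leading terms}\label{sec leading}

\begin{definition}
The polygon is \emph{geometric} if $v_j(p)>(q_j-q_j/p)r_j$ for all $j$. It is \emph{nonresonant} if no $r_j$ is a nonnegative integer combination of $r_1,\dots,r_{j-1}$.
\end{definition}

The first condition is automatic in characteristic $p$. In characteristic $0$ it excludes only the largest possible value of each ram; compare \cite[\S2.4]{families}. We assume both conditions until the end of the proof of Theorem \ref{thm exact}. Nonresonance implies that the only pair of degree $r_j$ is $(j,0)$.

Write $\co f\alpha$ for the coefficient of $Y^\alpha$ in $f\in\Bbar_j[h]$, and $[f]_{<z}$ for the part of $f$ of weight less than $z$. An element of $\Bbar_j$ with constant term $1$ has $p$th power $1$, so it can be raised to any exponent in $\Z_{(p)}$.

\begin{lemma}\label{lem residues}
Each ram is a $p$-adic unit. Fix $j$ and let $\xb\in\Bbar_j$ be the reduction of $x=x_j$. Let $\mu>0$ and $\delta\in\varpi^\mu B_j[h]$, and write the reduction of $\varpi^{-\mu}\delta$ as $\xb D$.
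\begin{enumerate}
\item The terms of height $l$ contribute to the $[y]^\alpha$-coefficient of $R(x)$ an element that, after division by $\varpi^{(q-p^l)r+p^l\wt\alpha}$, has residue
\[
-r^{-1}\overline a_l\co{\xb^{-r}}\alpha^{p^l}\quad\text{if }l<\rho,\qquad\co\xb\alpha^q\quad\text{if }l=\rho.
\]
\item They contribute to that of $R(x+\delta)-R(x)$ an element that, after division by $\varpi^{(q-p^l)r+p^l(\wt\alpha+\mu)}$, has residue
\[
\overline a_l\co{\xb^{-r}D}\alpha^{p^l}\quad\text{if }l<\rho,\qquad\co{\xb D}\alpha^q\quad\text{if }l=\rho.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The case $l=\rho$ is clear, so let $l<\rho$. For $l<m\le\rho$ we have $(m-l)v_j(p)>(p^m-p^l)r$, because the polygon is geometric. So \eqref{eq b} is strict when $l<\ord_pi$. Only indices $i$ with $\ord_pi=l$ and $v_j(b_i)=(q-p^l)r$ can therefore contribute. As $v_j(b_i)\equiv i\pmod q$, there is at most one such index, and $i'=i/p^l$ satisfies $i'\equiv-r\pmod p$. If there is none then $\overline a_l=0$. Since $\overline a_0\ne0$ there is one for $l=0$, and so $r$ is a unit.

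Suppose the index exists, and let $\overline b$ be the residue of $b_i\varpi^{-(q-p^l)r}$. Then $\overline a_l=-r\overline b$. Multiplying all entries of a multinomial coefficient by $p^l$ does not change it modulo $p$. So the residue in (1) is $\overline b\co{\xb^{i'}}\alpha^{p^l}$. In (2) only terms with a single factor from $\delta$ survive, and the residue is $\overline b\co{i'\xb^{i'}D}\alpha^{p^l}$.
\end{proof}

\subsection*{Two recursions}
We work in $\F_p[t_1,\dots,t_s]/(t_1^p,\dots,t_s^p)$, where $t_j$ has weight $r_j$. Define elements $P_j$ with constant term $1$ by
\begin{equation}\label{eq P}
P_0=1,\qquad P_j^{-r_j}=\bigl[P_{j-1}^{-r_j}\bigr]_{<r_j}-r_jt_j.
\end{equation}
Then $P_j=1+t_1+\dots+t_j$ plus terms of total degree at least $2$. For $d>0$ not a ram, define $Q_j=Q_j^{(d)}$ by
\begin{equation}\label{eq Q}
Q_0=1,\qquad Q_j=\begin{cases}P_j^{r_j}&\text{if }r_j<d,\\[2pt] P_j^{r_j}\bigl[P_{j-1}^{-r_j}Q_{j-1}\bigr]_{<r_j-d}&\text{if }r_j>d.\end{cases}
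\end{equation}
These elements depend only on $p$, the rams and $d$. Let $\iota_j$ be the weight-preserving homomorphism into $\Bbar_j$ given by
\[
\iota_j(t_i)=\sum_m\gamma_{i,m}^{n_i/n_j}Y_{i,m}\qquad(i\le j).
\]
For a pair $(j,\alpha)$ of degree $d$ with $\alpha\ne0$, put
\[
\Lambda_{j,\alpha}=\co{\iota_j(P_{j-1}^{-r_j}Q_{j-1}^{(d)})}\alpha\in k.
\]
Finally, let $f\mapsto f'$ be the homomorphism $\Bbar_{j-1}[h]\to\Bbar_j[h^{1/q_j}]$ that sends $Y_{i,m}$ to $Y_{i,m}$ and takes $q_j$th roots of coefficients in $k[h]$. Thus $\iota_{j-1}(f)'=\iota_j(f)$.

\begin{lemma}\label{lem P}
The reduction $\xb_j$ of $x_j$ is $\iota_j(P_j)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem residues}(1) to $R(x_j)=0$, recalling that $b_0=x_{j-1}$. If $\wt\alpha<r$, only $b_0$ and height $\rho$ contribute at valuation $\theta(\wt\alpha)$. So $\xb_j$ and $\xb_{j-1}'$ agree in weights less than $r$, and so do their $(-r)$th powers. If $\wt\alpha>r$, only height $0$ contributes, and $\co{\xb_j^{-r}}\alpha=0$. By nonresonance, the only monomials of weight $r$ are the $Y_{j,m}$, whose coefficients in $\xb_j^{-r}$ are $-r\gamma_{j,m}$. This is the recursion \eqref{eq P}.
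\end{proof}

Let $\pi'$ and $\pi''$ be roots whose coordinates first differ at level $j$, with differences $\Delta y_{j,m}$. By Lemma \ref{lem P},
\begin{equation}\label{eq difference}
\pi^{-r_j}(\pi''/\pi'-1)\quad\text{has residue}\quad\sum_m\gamma_{j,m}^{n_j/n}\,\Delta y_{j,m}.
\end{equation}
So $V_j$ is determined by the residual polynomial of the $j$th segment of $\varphi$. The next theorem thus depends only on the polygon and the residual polynomials.

\subsection*{The image in a graded piece}
Using the bases $(\gamma_{j,m})$, we rewrite \eqref{eq graded} as $J_d/J_{d+}=\bigoplus V_j$, with one summand for each pair $(j,\alpha)$ of degree $d$.

\begin{theorem}\label{thm leading}
Assume the polygon is geometric and nonresonant, and let $d$ be the degree of a pair.
\begin{enumerate}
\item If $d$ is a ram, then $G^{\Phi(d)}$ maps onto $J_d/J_{d+}$.
\item Otherwise, let $Z_d$ be the algebraic group over $k$ with coordinates $\eta$ and $\omega_{j,\alpha}$, for $(j,\alpha)$ of degree $d$, defined by the additive equations
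\begin{equation}\label{eq Z}
\Abar_j(\omega_{j,\alpha})=\Lambda_{j,\alpha}^{q_j}\,\eta^{n/n_{j-1}}.
\end{equation}
Let $Z_d^0$ be its identity component. Then the image of $G^{\Phi(d)}$ in $J_d/J_{d+}$ is $\{\omega:(0,\omega)\in Z_d^0\}$.
\end{enumerate}
In particular, $G^{\Phi(d)}=J_d$ for all $d>0$ if and only if all the $Z_d$ are connected.
\end{theorem}

\begin{proof}
We use the notation of Section \ref{sec ramification}. Write the reduction of $\varpi_j^{-d_j}(x_j^h-x_j)$ as $\xb_jD_j$ with $D_j\in\Bbar_j[h]$. Put $\eta_j=\co{D_j}0\in k[h]$ and $\eta=\eta_s$.

\emph{Step 1: the zeros of $\eta$.} Let $c$ be the root of $\varphi$ with all coordinates $0$. It is the constant coefficient of the function $\pi_s$, so $\eta$ is the reduction of $\pi^{-1-d}(c^h-c)$. The polynomial $\varphi(f_c(T))$ is divisible by $E$. Reducing modulo the maximal ideal of $\OO_{K'}$ shows that the quotient has unit constant term. Now substitute $T=\Pi^h$ and factor $\varphi$. By \eqref{eq herbrand} we obtain
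\begin{equation}\label{eq Ebar}
\overline E(h)=\text{(nonzero constant)}\cdot\prod_{\pi'}\Bigl(\eta(h)-\overline{\pi^{-d}(\pi'/c-1)}\Bigr),
\end{equation}
where $\pi'$ runs over the roots with $nv(\pi'/c-1)\ge d$. In particular $\eta$ is nonconstant.

Suppose $d=r_j$. By \eqref{eq difference} there are $q_j$ distinct residues in \eqref{eq Ebar}. Each is a value of $\eta$ at a zero of $\overline E$, and so is the residue of $\pi^{-d}(\sigma c/c-1)$ for some $\sigma\in G^u$. Thus the $G^u$-orbit of the origin in $X_j$ has at least $q_j$ points. The group $J_{d+}$ acts trivially on $X_j$, and $|J_d/J_{d+}|=q_j$. This proves (1).

From now on $d$ is not a ram. Then all residues in \eqref{eq Ebar} vanish, so the zeros of $\eta$ are exactly the $\overline h_\sigma$.

\emph{Step 2: the recursion for $D_j$.} Fix $j$. We compare \eqref{eq defect} with Lemma \ref{lem residues}(2), taking $\mu=d_j$.

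Suppose that $\alpha\ne0$ and $\wt\alpha+d_j>r$. By \eqref{eq defect}, the $[y]^\alpha$-coefficient of $R(x_j^h)$ has valuation at least $\theta(\wt\alpha)+\theta(d_j)$, which is greater than $\theta(\wt\alpha+d_j)$. Only height $0$ contributes at the latter valuation, so $\co{\xb_j^{-r}D_j}\alpha=0$. If $r<d$ or $j=1$, this applies to every $\alpha\ne0$, and
\begin{equation}\label{eq D1}
D_j=\eta_j\xb_j^{\,r}.
\end{equation}

Now let $r>d$ and $j\ge2$, so that $d_{j-1}=d_j=d$. For $\wt\alpha\le r-d$ the inequality in \eqref{eq defect} is strict. Comparing residues at valuation $q(\wt\alpha+d)$ gives
\begin{align*}
\co{\xb_jD_j}\alpha^q&=\co{\xb_{j-1}D_{j-1}}\alpha&&\text{if }\wt\alpha<r-d,\\
\co{\xb_jD_j}\alpha^q+\sum_{l<\rho}\overline a_l\co{\xb_j^{-r}D_j}\alpha^{p^l}&=\co{\xb_{j-1}D_{j-1}}\alpha&&\text{if }\wt\alpha=r-d.
\end{align*}
The first line shows that $\eta_j^q=\eta_{j-1}$, and that $\xb_jD_j-(\xb_{j-1}D_{j-1})'$ vanishes in weights less than $r-d$. Since $\xb_j$ and $\xb_{j-1}'$ agree in weights less than $r$, this difference agrees with $\xb_j^{-r}D_j-(\xb_{j-1}^{-r}D_{j-1})'$ in all weights up to and including $r-d$. Put $\omega_{j,\alpha}=\co{\xb_j^{-r}D_j}\alpha\in k[h]$ for $\wt\alpha=r-d$. Then the two lines become
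\begin{align}
\xb_j^{-r}D_j&=\bigl[(\xb_{j-1}^{-r}D_{j-1})'\bigr]_{<r-d}+\sum_{\wt\alpha=r-d}\omega_{j,\alpha}Y^\alpha,\label{eq D2}\\
\Abar_j(\omega_{j,\alpha})&=\co{(\xb_{j-1}^{-r}D_{j-1})'}\alpha^{\,q}.\label{eq D3}
\end{align}

Let $I_j$ be the ideal generated by the $Y^\beta$ for the pairs $(i,\beta)$ of degree $d$ with $i\le j$. Truncation preserves monomial ideals. So \eqref{eq D1}, \eqref{eq D2} and Lemma \ref{lem P} show by induction that
\[
D_j\equiv\eta_j\,\iota_j(Q_j)\pmod{I_j}.
\]
Let $(j,\alpha)$ have degree $d$. If $Y^\alpha$ were divisible by a generator $Y^\beta$ of $I_{j-1}$, we would have $r_j=r_i+\wt(\alpha-\beta)$ with $i<j$, contrary to nonresonance. So the right side of \eqref{eq D3} is $(\Lambda_{j,\alpha}\eta_j)^{q_j}$. As $\eta_j=\eta^{n/n_j}$, the polynomials $\eta$ and $\omega_{j,\alpha}$ satisfy \eqref{eq Z}.

\emph{Step 3: evaluation at $h_\sigma$.} Let $\sigma\in G^u\subseteq J_d$. Let $\xi$ be the $k$-derivation of $\Bbar_j$ that sends $Y_{i,m}$ to the part of weight $r_i-d$ in $y_{i,m}\circ\sigma-y_{i,m}$, rewritten in the variables $Y$. Suppose $r=r_j>d$. We repeat the argument for \eqref{eq monomial}, now for all $\alpha\in M_j$ and keeping the terms of top weight. It shows that $Y^\alpha\circ\sigma-Y^\alpha$ is congruent to $\varpi^d$ times a lift of $\xi(Y^\alpha)$, modulo $\mm\varpi^dB_j+\mathfrak a$. Hence $\xb_jD_j(\overline h_\sigma)$ agrees with $\xi(\xb_j)$ in weights at most $r-d$. In the same weights, $\xb_j^{-r}D_j(\overline h_\sigma)$ then agrees with $-r^{-1}\xi(\xb_j^{-r})$. By \eqref{eq P}, the part of weight $r-d$ reads
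\[
\sum_\alpha\omega_{j,\alpha}(\overline h_\sigma)Y^\alpha=\sum_m\gamma_{j,m}\,\xi(Y_{j,m}).
\]
So the class of $\sigma$ in $J_d/J_{d+}$ is $\omega(\overline h_\sigma)$.

\emph{Step 4: conclusion.} The morphism $h\mapsto(\eta(h),\omega(h))$ sends $0$ to $0$, so it maps the affine line into $Z_d^0$. The group $Z_d$ is finite \'etale over the $\eta$-line, so $Z_d^0$ is an irreducible curve. The morphism is finite because $\eta$ is nonconstant. It is therefore surjective onto $Z_d^0$. By Step 1, the points of $Z_d^0$ with $\eta=0$ are exactly the images of the $\overline h_\sigma$. With Step 3 this proves (2).

The last assertion follows by descending induction on $d$, since $Z_d$ is connected if and only if $Z_d^0$ contains the whole fiber over $\eta=0$.
\end{proof}

\subsection*{Polygons with $w$ segments}
Suppose now that $s=w$, so that every $q_j$ equals $p$. For a pair $(j,\alpha)$ of degree $d$ with $\alpha\ne0$, define
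\begin{equation}\label{eq lambda}
\lambda_{j,\alpha}=\text{the coefficient of $t^\alpha$ in }P_{j-1}^{-r_j}Q_{j-1}^{(d)}.
\end{equation}
This element of $\F_p$ depends only on the rams. For each $j$ choose a root $\pi'$ with $nv(\pi'/\pi-1)=r_j$, and let $g_j\in k^\times$ be the residue of $\pi^{-r_j}(\pi'/\pi-1)$. By \eqref{eq difference}, $g_j$ equals $\gamma_{j,1}^{n_j/n}$ up to a factor in $\F_p^\times$. So $g_j^{p-1}$ lies in the residue field of $K$, and we can put
\[
c_j=\bigl[g_j^{(p-1)n}\bigr]\,(-\varphi(0))^{(p-1)r_j}\in K^\times.
\]

\begin{theorem}\label{thm exact}
Assume the polygon is geometric and nonresonant and has $w$ segments. Then the following are equivalent.
\begin{enumerate}
\item $G^{\Phi(d)}=J_d$ for all $d>0$.
\item For each $d$, the elements $\lambda_{j,\alpha}\,g_1^{\alpha_1}\cdots g_{j-1}^{\alpha_{j-1}}/g_j$, for the pairs $(j,\alpha)$ of degree $d$ with $\alpha\ne0$, are linearly independent over $\F_p$.
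\end{enumerate}
When they hold, the wild slopes of $N/K$ are the numbers \eqref{eq slopes}, and
\[
G=J_{0+}\rtimes\Gal\bigl(K(c_1^{1/(p-1)},\dots,c_w^{1/(p-1)})/K\bigr),
\]
where the second factor multiplies $y_j$ by the Kummer character of $c_j$.
\end{theorem}

\begin{proof}
Write $\gamma_j=\gamma_{j,1}$ and $y_j=y_{j,1}$. Factors in $\F_p^\times$ do not affect the statement, so we may take $g_j=\gamma_j^{n_j/n}$. We have $\Abar_j(T)=T^p-\gamma_j^{p-1}T$. Substituting $\omega_{j,\alpha}=\gamma_jz$ turns \eqref{eq Z} into
\[
z^p-z=\bigl(\lambda_{j,\alpha}\,g^\alpha g_j^{-1}\,\eta\bigr)^{n/n_{j-1}}.
\]
This defines the same Artin--Schreier class over $k(\eta)$ as $\lambda_{j,\alpha}g^\alpha g_j^{-1}\eta$. For $a\in k$, the class of $a\eta$ is trivial only if $a=0$. So $Z_d$ is connected exactly when the elements in (2) are independent, and the equivalence follows from Theorem \ref{thm leading}. The list of slopes is then \eqref{eq graded}.

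By nonresonance, $J_0=J_{0+}\rtimes(\F_p^\times)^w$, where the second factor rescales the coordinates. Since $J_{0+}\subseteq G\subseteq J_0$, it remains to find the scalar $\chi_j(\sigma)$ by which $\sigma\in G$ rescales $y_j$. Let $z=\pi'/\pi-1$ be as in the definition of $g_j$. By \eqref{eq difference}, $\chi_j(\sigma)$ is the residue of $\sigma(z)/z$. It lies in $\F_p$, so it is also the residue of $\sigma(z^n)/z^n$. As $\pi^n\sim-\varphi(0)$, we have $(z^n)^{p-1}\sim c_j$. So $\chi_j$ is the Kummer character of $c_j$.
\end{proof}

Call a polygon with $w$ segments \emph{regular} if it is geometric and nonresonant, distinct pairs have distinct degrees, and no $\lambda_{j,\alpha}$ is zero. Condition (2) then holds for all values of the $g_j$. So Theorem \ref{thm exact} gives the Galois group and the slopes for every field in the family.

\begin{corollary}\label{cor density}
Fix $w\ge2$ and $C>1$, and let $K$ be any finite extension of $\Q_p$. Consider the ramification polygons of totally ramified extensions of $K$ of degree $p^w$ that have $w$ segments and satisfy $r_w\le Cr_1$. The proportion of them that are not regular is $O(1/p)$, with an implied constant depending only on $w$ and $C$.
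\end{corollary}

\begin{proof}
We may assume that $p$ is large, and in particular that $p>C$. Put $H=pv(p)$ and $m_j=(p-1)r_j\in\Z$. By the classification of polygons (\cite[Proposition 3.10]{pauli-sinclair}, \cite[\S2.4]{families}), the geometric ones correspond to the tuples $0<m_1<\dots<m_w\le Cm_1$ of integers prime to $p$ with $m_1<H$. There are $\gg H^w$ of these. The other polygons have $m_1=H$, and there are $O(H^{w-1})$ of them.

Only monomials of total degree at most $C$ can have weight at most $r_w$. So a resonance, or a coincidence of two degrees, places the tuple on one of boundedly many hyperplanes. This excludes $O(H^{w-1})$ tuples.

Now fix $m_1,\dots,m_{j-1}$ and $\alpha\ne0$, of total degree $|\alpha|<C$, and let $m_j$ vary. The element $Q_{j-1}^{(d)}$ depends on $d$ only through its position relative to the boundedly many degrees of the pairs $(i,\beta)$ with $i<j$. For each of its possible values, \eqref{eq lambda} is a polynomial in $r_j$ modulo $p$. Since $P_{j-1}=1+t_1+\dots+t_{j-1}+\cdots$, the leading term of this polynomial is $(-r_j)^{|\alpha|}/\prod\alpha_i!$. So $\lambda_{j,\alpha}=0$ confines $m_j$ to boundedly many classes modulo $p$. This excludes $O(H^w/p)$ tuples.
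\end{proof}

\section{Examples}\label{sec examples}

\begin{example}
For $s=w=2$ we have $P_1=(1-r_1t_1)^{-1/r_1}$ and $Q_1=P_1^{r_1}$. Hence
\[
\lambda_{2,i}=\frac{(-1)^i}{i!}(r_2-r_1)(r_2-2r_1)\cdots(r_2-ir_1).
\]
Suppose the polygon is geometric and $m<r_2/r_1<m+1$ for an integer $m<p$, and that $r_2-ir_1$ is a $p$-adic unit for $1\le i\le m$. Then the wild inertia group has order $p^{m+2}$, and the hidden wild slopes are $\Phi(r_2-r_1),\dots,\Phi(r_2-mr_1)$.
\end{example}

\begin{example}\label{ex affine}
Let the polygon be geometric and nonresonant with $w$ segments, and take $y^\alpha=y_i$ with $i<j$. Then $d=r_j-r_i$ and $r_{j-1}-d<r_i$. So any truncation in the definition of $Q_{j-1}$ removes $t_i$, and the coefficient of $t_i$ in $Q_{j-1}$ is $r_{j-1}$. Therefore
\[
\lambda_{j,\alpha}=r_{j-1}-r_j,
\]
independently of $i$. For $p=2$ this is always zero, so condition (2) of Theorem \ref{thm exact} fails.

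Now suppose $r_w<2r_1$. Nonresonance is then automatic, these are the only pairs with $\alpha\ne0$, and $J_{0+}$ is the unitriangular group $\mathrm{UT}_{w+1}(\F_p)$. Assume that the differences $r_j-r_i$ are distinct and that consecutive rams are incongruent modulo $p$. Then every field in the family has wild inertia group $\mathrm{UT}_{w+1}(\F_p)$. Since $\Phi$ is the identity on $[0,r_1]$, its hidden wild slopes are exactly the $\binom w2$ differences $r_j-r_i$.
\end{example}

\begin{example}
Over $\Q_5$ consider
\[
\varphi(T)=T^{125}+5T^{100}+25T^{12}+25T^5+5.
\]
We have $5\sim-\pi^{125}$. The coefficients of $T^{25}$, $T^5$ and $T$ in the ramification polynomial are $\sim\pi^{100}$, $\sim\pi^{130}$ and $\sim2\pi^{137}$. So the rams are $1$, $\frac32$ and $\frac74$, and Example \ref{ex affine} applies.

The three segments give $g_1^4=g_2^4=-1$ and $g_3^4=-2$. Modulo fourth powers, $c_1=-1$, $c_2=-25$ and $c_3=250$, and $c_2=c_3^2$. The field $\Q_5(\sqrt[4]{-1},\sqrt[4]{250})$ has ramification index $4$ and residue degree $2$. Thus
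\[
G=\mathrm{UT}_4(\F_5)\rtimes(C_4\times C_2),
\]
of order $125000$. In the notation of \cite{families}, its Galois slope content is
\[
\bigl[\tfrac14,\ \tfrac12,\ \tfrac34,\ 1,\ \tfrac{11}{10},\ \tfrac{111}{100}\bigr]_4^2.
\]
The wild inertia group and the six wild slopes are the same for every Eisenstein polynomial with this ramification polygon.
\end{example}

\begin{thebibliography}{99}

\bibitem{abbes-saito} A.~Abbes and T.~Saito, \emph{Ramification of local fields with imperfect residue fields}, Amer. J. Math. \textbf{124} (2002), 879--920.

\bibitem{abrashkin} V.~Abrashkin, \emph{Ramification filtration via deformations}, arXiv:1701.02207.

\bibitem{deligne} P.~Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 119--157.

\bibitem{doris} C.~Doris, \emph{Computing the Galois group of a polynomial over a $p$-adic field}, arXiv:2003.05834.

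\bibitem{elder} G.~G. Elder, \emph{Upper ramification sequences of nonabelian extensions of degree $p^3$ in characteristic $p$}, arXiv:2303.01984.

\bibitem{fontaine} J.-M. Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$}, Invent. Math. \textbf{81} (1985), 515--538.

\bibitem{greve} C.~Greve, \emph{Galoisgruppen von Eisensteinpolynomen \"uber $p$-adischen K\"orpern}, Dissertation, Universit\"at Paderborn, 2010.

\bibitem{greve-pauli} C.~Greve and S.~Pauli, \emph{Ramification polygons, splitting fields, and Galois groups of Eisenstein polynomials}, Int. J. Number Theory \textbf{8} (2012), 1401--1424.

\bibitem{families} J.~Gu\`ardia, J.~W. Jones, K.~Keating, S.~Pauli, D.~P. Roberts and D.~Roe, \emph{Families of $p$-adic fields}, arXiv:2507.02360.

\bibitem{polred} J.~Gu\`ardia, J.~W. Jones, K.~Keating, S.~Pauli, D.~P. Roberts and D.~Roe, \emph{Distinguished defining polynomials for extensions of $p$-adic fields}, arXiv:2606.01453.

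\bibitem{imai} K.~Imai, \emph{Ramification groups of Galois extensions over local fields of positive characteristic with Galois group isomorphic to the group of unitriangular matrices}, arXiv:2508.21312.

\bibitem{jr} J.~W. Jones and D.~P. Roberts, \emph{A database of local fields}, J. Symbolic Comput. \textbf{41} (2006), 80--97.

\bibitem{kaloujnine} L.~Kaloujnine, \emph{La structure des $p$-groupes de Sylow des groupes sym\'etriques finis}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{65} (1948), 239--276.

\bibitem{monge-cyclic} M.~Monge, \emph{A characterization of Eisenstein polynomials generating cyclic extensions of degree $p^2$ and $p^3$ over an unramified $\mathfrak p$-adic field}, arXiv:1109.4616.

\bibitem{monge-family} M.~Monge, \emph{A family of Eisenstein polynomials generating totally ramified extensions, identification of extensions and construction of class fields}, Int. J. Number Theory \textbf{10} (2014), 1699--1727.

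\bibitem{pauli-sinclair} S.~Pauli and B.~Sinclair, \emph{Enumerating extensions of $(\pi)$-adic fields with given invariants}, arXiv:1504.06671.

\bibitem{serre} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\end{thebibliography}

\end{document}
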